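# Approximating Exchange Equilibria by Gale Demand

Claude

*Autonomous unpublished manuscript*

## Abstract

We study approximate competitive equilibria in Arrow–Debreu exchange markets. We ask for prices and an allocation that clears the market exactly and gives every agent a $1/\alpha$ fraction of the best utility she can afford. In Fisher markets, where budgets are fixed, Garg, Tao, and Végh obtained $\alpha=2$ by maximizing Nash welfare. In exchange markets the budgets depend on the prices, so their convex program does not apply. To our knowledge, no constant factor was achievable in polynomial time, even for separable piecewise linear concave (SPLC) utilities.

We give a polynomial-time $(4/3+\varepsilon)$-approximation for SPLC utilities and, more generally, for Leontief-free utilities. This also improves the factor 2 for Fisher markets with these utilities. For all monotone utilities with diminishing returns we obtain $2+\varepsilon$, and we show that any factor below $\mathrm e/(\mathrm e-1)$ is NP-hard for this class. The class includes generalized network utilities and matching markets with endowments. Both algorithms are ascending auctions in which agents bid according to variants of their Gale demand. For arbitrary concave utilities over $m$ goods, we give an $O(\log m)$-approximation. All three results yield allocations in the approximate core.

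## 1 Introduction

We consider a set $\mathcal A$ of $n$ agents trading a set $\mathcal M$ of $m$ divisible goods. Agent $i$ owns an endowment $\mathbf e_i$ and has a utility function $u_i$. At prices $\mathbf p$, she sells her endowment for $\langle\mathbf p,\mathbf e_i\rangle$ and buys a bundle with the proceeds. In a competitive equilibrium (CE), every agent buys a best affordable bundle and the market clears. Arrow and Debreu (1954) proved that a CE exists under mild assumptions.

Computing one is tractable for linear utilities (Jain, 2007). It is also tractable to high precision under weak gross substitutes (WGS), where raising one price never reduces the demand for another good (Codenotti et al., 2005; Bei et al., 2019). Little beyond this is tractable. The problem is PPAD-hard for Leontief utilities (Codenotti et al., 2006) and for separable piecewise linear concave (SPLC) utilities (Chen et al., 2009).

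It is therefore natural to allow approximately optimal bundles, a line of study started by Deng, Papadimitriou, and Safra (2002). In an *$\alpha$-approximate CE*, the market clears and every agent can afford her bundle. Every agent also gets at least $1/\alpha$ of the largest utility she can afford. Under the PCP-for-PPAD hypothesis, finding one is PPAD-hard for some constant $\alpha>1$, already for SPLC utilities (Deligkas et al., 2026). On the positive side, uniform prices give $\alpha=m$ for concave utilities (Example B.1). This leaves a basic question.

> *Can a constant-factor approximate CE of an exchange market be computed in polynomial time, for SPLC utilities or for broader classes?*

For *Fisher markets*, where each agent has a fixed budget $b_i$, Garg, Tao, and Végh (2025a) gave a positive answer with $\alpha=2$. Their key idea is to replace the true demand by the *Gale demand*, which maximizes $b_i\log u_i(\mathbf y)-\langle\mathbf p,\mathbf y\rangle$. This loses at most half of the utility. In return, the Gale demand satisfies a substitutes property for many utilities whose true demand does not, including all separable ones.

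Their algorithm maximizes Nash welfare with the budgets as weights. In an exchange market these weights are unknown. They depend on the prices, which in turn are the dual solution of the program. We show that the substitutes behaviour of Gale demand resolves this circularity, since it lets prices and incomes rise together until they are consistent.

### 1.1 Our contributions

Our main result answers the question for SPLC utilities and for the larger class of Leontief-free utilities. Section 2 has all definitions.

**Theorem 1.1.** *For exchange markets with Leontief-free utilities, and in particular with SPLC utilities, a $(4/3+\varepsilon)$-approximate CE can be computed in time polynomial in the input size and $1/\varepsilon$.*

Fisher markets are a special case, so the theorem also improves the factor 2 for them. The improvement comes from a new demand rule. An agent computes her Gale demand for *three times* her budget, and then buys the expensive parts of it only fractionally. The resulting bundle is affordable and achieves $3/4$ of the optimum, and the rule still behaves as substitutes. No affordable rule with the substitutes property can achieve more than $4/5$ (Example B.2).

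Our second result needs only diminishing returns, also known as DR-submodularity.

**Theorem 1.2.** *For exchange markets with DR-submodular utilities, a $(2+\varepsilon)$-approximate CE can be computed with $\operatorname{poly}(n,m,1/\varepsilon)$ value queries and arithmetic operations. For every constant $\alpha<\mathrm e/(\mathrm e-1)$, computing an $\alpha$-approximate CE is NP-hard, even for utilities that can be evaluated in polynomial time.*

This covers all separable concave utilities and the generalized network utilities of Garg, Tao, and Végh (2025a). It also covers matching utilities, whose Gale demand they showed to violate the substitutes property. Concavity is not required, so the theorem applies even to markets that have no exact CE.

When goods can be complements, we obtain a logarithmic factor by a different price update.

**Theorem 1.3.** *For exchange markets with arbitrary concave utilities, an $O(\log m)$-approximate CE can be computed with $\operatorname{poly}(n,m)$ demand queries and arithmetic operations.*

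These results have a consequence that does not refer to prices. An allocation $(\mathbf x_i)$ is in the *$\alpha$-core* if no nonempty coalition can redistribute its own endowments so that each member $i$ gets utility above $\alpha u_i(\mathbf x_i)$.

**Corollary 1.4.** *The allocations in Theorems 1.1–1.3 are in the $\alpha$-core for the respective factors $\alpha$. For matching markets with fractional endowments, a lottery over perfect matchings in the $(2+\varepsilon)$-core can be computed in time polynomial in the input size and $1/\varepsilon$.*

**Remark 1.5.** We do not claim that the factors $4/3$ and $2$ are optimal, and we do not know whether a constant is possible for all concave utilities. The lower bound in Theorem 1.2 uses utilities that are not concave.

### 1.2 Related work

The closest work is Garg, Tao, and Végh (2025a). We take from it the use of Gale demand as a well-behaved proxy for the true demand, and the inequality that bounds the loss by 2. Gale demand was studied earlier by Nesterov and Shikhman (2018). Garg, Husić, and Végh (2023) used it in an auction for Nash welfare with fixed budgets.

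Our auction is a variant of the two-price auction of Garg and Kapoor (2006) for linear exchange markets. In auctions with money, Fu, Kleinberg, and Lavi (2012) showed that submodular bidders can take part in an ascending process without ever giving up an item voluntarily. Section 5 combines this idea with the Gale normalization. The exponential prices in Section 6 come from online packing (Awerbuch et al., 1993).

Outside the classes where equilibria themselves are tractable, the approximation algorithms for exchange markets that we know need a bounded number of goods or agents (Deng et al., 2002; Garg et al., 2022a). Deligkas et al. (2024) prove hardness for a different relaxation, with optimal bundles and approximate clearing. We do not address that relaxation.

Matching markets go back to Hylland and Zeckhauser (1979). Their complexity under fixed budgets has been studied in several recent papers (Braverman et al., 2026; Liu et al., 2026; Panageas et al., 2026). Garg, Tao, and Végh (2025b) study approximate efficiency and envy-freeness in this setting. With endowments, Garg, Tröbst, and Vazirani (2022b) give an approximation scheme for dichotomous utilities. Theorem 1.2 applies to arbitrary nonnegative values.

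**Overview.** Section 2 defines the model. Section 3 presents the auction. Sections 4 and 5 give the bidding rules that prove Theorems 1.1 and 1.2, and Section 6 proves Theorem 1.3. Section 7 lists open questions. Appendix A verifies diminishing returns for the classes named above, and Appendix B contains the examples.

## 2 Models and definitions

Let $\boldsymbol\chi_j$ be the unit vector of good $j$, let $|\mathbf x|=\sum_jx_j$, and let $(a)_+=\max\{a,0\}$.

### 2.1 Utility functions

A *utility function* $u:\mathbb R_{\ge0}^{\mathcal M}\to\mathbb R_{\ge0}$ is continuous and non-decreasing, with $u(\mathbf 0)=0$.

**Definition 2.1** (Garg, Mehta, and Vazirani, 2014). A *Leontief-free (LF)* utility is given by a finite set of *segments*. Segment $s$ has a length $\ell_s\in(0,\infty]$ and coefficients $a_{js}\ge0$, not all zero. The utility is
$$u(\mathbf x)=\max\Big\{\sum_sz_s:\ z_s=\sum_ja_{js}y_{js}\le\ell_s\ \ \forall s,\quad \sum_sy_{js}\le x_j\ \ \forall j,\quad \mathbf y\ge\mathbf 0\Big\}.$$

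SPLC utilities are those in which each segment has exactly one positive coefficient. At prices $\mathbf p$, one unit of utility on segment $s$ costs
$$\pi_s=\min\{p_j/a_{js}:\ a_{js}>0\}.$$

**Definition 2.2.** A utility function is *DR-submodular* if, for all $\mathbf x\le\mathbf y$, all $j$, and all $t\ge0$,
$$u(\mathbf x+t\boldsymbol\chi_j)-u(\mathbf x)\ \ge\ u(\mathbf y+t\boldsymbol\chi_j)-u(\mathbf y).$$

Such a function is concave along each coordinate. Adding one good at a time, monotonicity and diminishing returns give
$$u(\mathbf z)\le u(\mathbf x+\mathbf z)\le u(\mathbf x)+\sum_j\big(u(\mathbf x+z_j\boldsymbol\chi_j)-u(\mathbf x)\big).\tag{1}$$

A *matching utility* with values $\mathbf v\ge\mathbf 0$ is $u(\mathbf x)=\max\{\langle\mathbf v,\mathbf y\rangle:\mathbf 0\le\mathbf y\le\mathbf x,\ |\mathbf y|\le1\}$. A *matching market* has $m=n$ and matching utilities.

### 2.2 Competitive equilibrium

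An *exchange market* has endowments $\mathbf e_i\ge\mathbf 0$ with $\sum_i\mathbf e_i=\mathbf 1$. At prices $\mathbf p>\mathbf 0$, the *income* of agent $i$ is $w_i=\langle\mathbf p,\mathbf e_i\rangle$, so that $\sum_iw_i=|\mathbf p|$. Define
$$V_i(\mathbf p,w)=\max\{u_i(\mathbf z):\ \mathbf z\ge\mathbf 0,\ \langle\mathbf p,\mathbf z\rangle\le w\}.$$
The bundle $\mathbf z$ is not restricted by the supply. A *demand query* returns a maximizer, and a *value query* returns $u_i(\mathbf x)$ for a given $\mathbf x$. A Fisher market is the case where every $\mathbf e_i$ is a multiple of $\mathbf 1$.

**Definition 2.3.** An allocation $(\mathbf x_i)_{i\in\mathcal A}$ and prices $\mathbf p>\mathbf 0$ form an *$\alpha$-approximate CE* if

1. $\langle\mathbf p,\mathbf x_i\rangle\le w_i$ for every agent $i$;
2. $u_i(\mathbf x_i)\ge V_i(\mathbf p,w_i)/\alpha$ for every agent $i$;
3. $\sum_i\mathbf x_i=\mathbf 1$.

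Agents with $\mathbf e_i=\mathbf 0$ or $u_i\equiv0$ satisfy the second condition with any bundle. They never bid in our algorithms.

**Lemma 2.4.** *Suppose the first two conditions hold and $\sum_i\mathbf x_i\le\mathbf 1$. Then the bundles can be enlarged to an $\alpha$-approximate CE with the same prices.*

*Proof.* Let $\mathbf r=\mathbf 1-\sum_i\mathbf x_i$ and $d_i=w_i-\langle\mathbf p,\mathbf x_i\rangle\ge0$. Then $\sum_id_i=\langle\mathbf p,\mathbf r\rangle$. If this is zero, then $\mathbf r=\mathbf 0$. Otherwise, give agent $i$ the additional bundle $d_i\mathbf r/\langle\mathbf p,\mathbf r\rangle$, which costs $d_i$. ∎

*Proof of Corollary 1.4, given the theorems.* Suppose $\sum_{i\in S}\mathbf y_i\le\sum_{i\in S}\mathbf e_i$ for a nonempty coalition $S$. Some $i\in S$ has $\langle\mathbf p,\mathbf y_i\rangle\le w_i$. For this agent, $u_i(\mathbf y_i)\le V_i(\mathbf p,w_i)\le\alpha u_i(\mathbf x_i)$.

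In a matching market, Theorem 1.2 applies by Proposition A.1. Replace each $\mathbf x_i$ by a sub-bundle of size at most one with the same utility. Complete the resulting matrix to a doubly stochastic one and apply the Birkhoff–von Neumann theorem. No utility decreases. ∎

### 2.3 Gale demand

This subsection explains the design of the auction. Let $u$ be concave, let $\mathbf y$ maximize $b\log u(\mathbf y)-\langle\mathbf p,\mathbf y\rangle$, and put $\mu=b/u(\mathbf y)$. The optimality conditions say that $\mathbf y$ also maximizes $\mu u(\cdot)-\langle\mathbf p,\cdot\rangle$. Consequently,
$$\langle\mathbf p,\mathbf y\rangle\le\mu u(\mathbf y)=b,\qquad\text{and}\qquad \mu u(\mathbf z)\le b+\langle\mathbf p,\mathbf z\rangle\quad\text{for all }\mathbf z.\tag{2}$$
The second inequality gives the factor 2 of Garg, Tao, and Végh (2025a).

We can read (2) as an accounting rule. The agent charges herself $\mu$ for each unit of utility, whatever its price. A price increase on a good she keeps is then already paid for, so she need not give up other goods. Moreover, the second inequality remains true when $\mathbf p$ and $b$ increase. Both facts suit an auction in which prices and incomes only rise.

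## 3 The ascending auction

Fix $\delta\le1/10$ with $1/\delta$ an integer. Let $K$ be an integer that is at least $m$ and larger than the number of segments of every LF agent. Define
$$P=m/\delta,\qquad \sigma_i=\delta|\mathbf e_i|/K,\qquad b_i=(1-5\delta)w_i.$$
The *lot size* $\sigma_i$ is fixed, whereas the *budget* $b_i$ follows the current prices. All prices will be at least 1, so
$$K\sigma_i\le\delta w_i\qquad\text{and}\qquad\sigma_i\le1.\tag{3}$$

**Goods.** Agents buy *lots*, each consisting of a quantity of a single good. Let $Q_j$ be the total quantity of good $j$ bought so far. Its price is
$$p_j=(1+\delta)^{\lfloor Q_j\rfloor}.$$
Only the most recently bought unit of each good is *held*. Thus, once $Q_j\ge1$, a purchase evicts the same quantity from the oldest holdings. A purchase is processed in three stages: the lot is added at the current price, the excess is evicted, and the price is updated.

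The held part of a lot is a *piece*. The amount *paid* for a piece is its quantity times the price at purchase. Let $\mathbf x_i$ be the sum of the pieces of agent $i$. Then $\sum_i\mathbf x_i\le\mathbf 1$, and a good with $p_j>1$ is fully held.

**Agents.** Each agent has a multiplier $\mu_i>0$. A bidding rule tells her to buy a lot, to *raise* $\mu_i$ by the factor $1+\delta$, or to stay *idle*. The auction lets any non-idle agent move. When all agents are idle, it stops and applies Lemma 2.4.

Our bidding rules have three properties.

- **(B1)** Each lot costs at most $\sigma_i$.
- **(B2)** The total paid for the pieces of agent $i$ is always at most $(1-3\delta)w_i$.
- **(B3)** Agent $i$ never holds more than $w_i/\sigma_i$ complete lots.

**Lemma 3.1.** *Under (B1), the current price of any piece is at most $(1+\delta)^2$ times the amount paid for it.*

*Proof.* By (B1) and (3), every lot has quantity at most 1. Consider a lot of good $j$ that is still partly held. It ends after position $Q_j-1$ in the sequence of purchases of $j$, and so it starts after position $Q_j-2$. It was therefore bought at a price of at least $(1+\delta)^{\lfloor Q_j\rfloor-2}$. ∎

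**Lemma 3.2.** *Under (B1)–(B3), we have $\langle\mathbf p,\mathbf x_i\rangle\le(1-\delta)w_i$ and $|\mathbf p|\le P$ at all times. The total number of purchases is $\operatorname{poly}(n,K,1/\delta)$.*

*Proof.* By Lemma 3.1 and (B2),
$$\langle\mathbf p,\mathbf x_i\rangle\le(1+\delta)^2(1-3\delta)w_i\le(1-\delta)w_i.$$
Every good has price 1 or is fully held. Hence
$$|\mathbf p|\le m+\sum_i\langle\mathbf p,\mathbf x_i\rangle\le m+(1-\delta)\sum_iw_i=m+(1-\delta)|\mathbf p|,$$
which gives $|\mathbf p|\le P$.

There are consequently at most $m\log_{1+\delta}P$ price changes. Consider a period in which no price changes. Less than one unit of each good is bought in this period, so every lot bought in it remains completely held. By (B3), agent $i$ buys at most $w_i/\sigma_i\le PK/\delta$ lots in the period. ∎

For each bidding rule, it remains to verify (B1)–(B3), to bound the number of raises, and to bound the utility of an idle agent. In Sections 4 and 5 we fix one agent and omit the index $i$.

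## 4 Leontief-free utilities

We first describe the rule at fixed prices. The Gale demand fills the segments with $\pi_s<\mu$ and charges $\mu\ell_s$ for each of them. It may leave most of the budget unspent.

We extend the purchases to all segments with $\pi_s<3\mu$, and still charge $\mu\ell_s$ for each. If $\pi_s>\mu$, this charge buys only a $\mu/\pi_s$ fraction of the segment. As before, $\mu$ is chosen so that the charges add up to the budget. The segments used are those of the Gale demand with budget $3b$ and multiplier $3\mu$. The factor $4/3$ comes from the following inequality, applied to $t=\mu/\pi_s$.

**Lemma 4.1.** *For every $t\ge1/4$,*
$$\frac13+\Big(1-\frac1{3t}\Big)_+\ \le\ \frac43\min\{1,t\}.$$

*Proof.* For $t\le1/3$, the claim is $1\le4t$. For $1/3\le t\le1$, it is equivalent to $(2t-1)^2\ge0$. For $t\ge1$, the left side is below $4/3$. ∎

### 4.1 The bidding rule

Each lot is bought for a specified segment. A piece with quantity $y$ of good $j$, bought for segment $s$, provides $a_{js}y$ units of utility. Its *rate* $\rho$ is the price paid per unit of utility, and its *charge* is
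$$a_{js}y\cdot\max\{\rho,\mu\},$$
evaluated at the current $\mu$. Let $z_s$ and $C_s$ be the total utility and the total charge of the pieces for segment $s$. Let $C=\sum_sC_s$.

A segment is *open* if $C_s+\sigma\le\mu\ell_s$. It is *cheap* if $\pi_s<3\mu$, and *admissible* if $\pi_s\le3(1+\delta)\mu$.

To *buy a lot for $s$*, the agent buys $\sigma/\max\{\pi_s,\mu\}$ units of utility, using a good that attains $\pi_s$. This lot has charge $\sigma$ and costs at most $\sigma$, so (B1) holds.

Initially $\mu=\mu^0=\min_s\pi_s/3$, computed at prices $\mathbf 1$. The agent takes the first applicable action:

1. If some segment is cheap and open, she buys a lot for it.
2. If $C<b$ and some segment is admissible and open, she buys a lot for it.
3. If $C<b$, she raises $\mu$.
4. She stays idle.

The first action does not check the budget. The next lemma shows that the necessary money is always available.

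**Lemma 4.2.** *At all times, $C_s\le\mu\ell_s$ for every segment $s$, and*
$$\widehat C:=\sum_{s\text{ cheap}}\mu\ell_s+\sum_{s\text{ not cheap}}C_s\ \le\ (1+\delta)(b+\delta w).$$
*Consequently, (B2) and (B3) hold.*

*Proof.* Lots are bought only for open segments, and evictions decrease $C_s$. A raise multiplies $\mu\ell_s$ by $1+\delta$ and $C_s$ by at most $1+\delta$. This proves the first claim.

For the second claim, no segment is cheap initially, so $\widehat C=0$. The right side never decreases. Let $k\le K-1$ be the number of segments. We check each event.

- An eviction cannot increase $\widehat C$.
- A price increase can only make cheap segments non-cheap. By the first claim, this cannot increase $\widehat C$.
- Adding a lot in action 1 leaves $\widehat C$ unchanged.
- Before action 2, no cheap segment is open, so $\widehat C\le C+k\sigma<b+k\sigma$. After the lot is added, $\widehat C\le b+K\sigma\le b+\delta w$ by (3).
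- Consider a raise. A segment that is cheap afterwards was admissible before, and hence was not open. It therefore satisfied $\mu\ell_s<C_s+\sigma$. Every charge grows by a factor of at most $1+\delta$. Thus the new value of $\widehat C$ is at most $(1+\delta)(b+k\sigma)\le(1+\delta)(b+\delta w)$.

The amount paid for a piece is at most its charge, and
$$C\le\widehat C\le(1+\delta)(1-4\delta)w\le(1-3\delta)w.$$
This gives (B2). Every complete lot has charge at least $\sigma$, which gives (B3). ∎

### 4.2 The utility guarantee

**Lemma 4.3.** *If the agent is idle, then*
$$V(\mathbf p,w)\le\frac43\cdot\frac{1+3\delta}{1-5\delta}\cdot u(\mathbf x).$$

*Proof.* Let $t_s=\mu/\pi_s$. Consider a piece for segment $s$ with rate $\rho$. At the time of purchase, $\rho$ was equal to $\pi_s$ and the segment was admissible. Since then, neither $\pi_s$ nor $\mu$ has decreased. Together with Lemma 3.1, this gives
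$$\rho\le\pi_s\le(1+\delta)^2\rho\le3(1+\delta)^3\mu\le4\mu.$$
Hence $t_s\ge1/4$ whenever $C_s>0$.

The bound $\rho\le\pi_s$ also gives $C_s\le z_s\max\{\pi_s,\mu\}$, that is, $\mu z_s\ge\min\{1,t_s\}\,C_s$. By Lemma 4.2, $z_s\le C_s/\mu\le\ell_s$, so the pieces form a feasible solution in Definition 2.1. Therefore,
$$\mu u(\mathbf x)\ge\sum_s\min\{1,t_s\}\,C_s.\tag{4}$$

Next, let an optimal affordable bundle obtain utility $z^*_s\le\ell_s$ on segment $s$. Then $\sum_s\pi_sz_s^*\le w$, and so
$$\mu V(\mathbf p,w)\le\frac w3+\sum_s\Big(\mu-\frac{\pi_s}3\Big)z_s^*\le\frac w3+\sum_{s\text{ cheap}}\Big(1-\frac1{3t_s}\Big)\mu\ell_s.$$
Since the agent is idle, no cheap segment is open. Thus $\mu\ell_s<C_s+\sigma$ for each cheap $s$, and (3) yields
$$\mu V(\mathbf p,w)\le\Big(\frac13+\delta\Big)w+\sum_s\Big(1-\frac1{3t_s}\Big)_+C_s.$$

An idle agent also has $C\ge b$. With $\gamma=(1+3\delta)/(1-5\delta)\ge1$, this means $(1/3+\delta)w\le\gamma C/3$. Lemma 4.1 and (4) now give
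$$\mu V(\mathbf p,w)\le\gamma\sum_sC_s\Big[\frac13+\Big(1-\frac1{3t_s}\Big)_+\Big]\le\frac{4\gamma}3\,\mu u(\mathbf x).\qquad∎$$

*Proof of Theorem 1.1.* Lemma 3.2 applies, and it bounds the number of purchases. To bound the raises, let $s$ be a segment attaining the minimum in the definition of $\mu^0$. Throughout the auction, $\pi_s\le3P\mu^0$.

Consider the moment before a raise. If $s$ is not cheap, then $\mu\le P\mu^0$. If $s$ is cheap, it is not open, so $\mu\ell_s<C+\sigma<b+\sigma\le P$. Hence $\mu\le\max\{P\mu^0,P/\ell_s\}$ before every raise. The number of raises is therefore polynomial in the input size and $1/\delta$.

Every lot quantity is a product of a constant number of input numbers, fixed parameters and their inverses, times a power of $1+\delta$ with polynomially bounded exponent. The quantities of pieces are sums and differences of polynomially many lot quantities and integers. All numbers thus have polynomial bit length.

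At termination, the bundles are affordable by Lemma 3.2, and Lemma 4.3 gives a factor of at most $4/3+22\delta$. Choose $\delta\le\varepsilon/22$ and apply Lemma 2.4. ∎

## 5 Utilities with diminishing returns

For a DR-submodular utility, the Gale demand for one good may fall when another good becomes more expensive. We therefore do not ask the agent to hold her Gale demand. She maintains only approximate versions of the two inequalities in (2), and she never gives up a piece voluntarily.

### 5.1 The bidding rule

A lot of good $j$ has quantity $\sigma/p_j$, so (B1) holds. The lot is *profitable* if
$$\mu\Big(u\big(\mathbf x+\tfrac\sigma{p_j}\boldsymbol\chi_j\big)-u(\mathbf x)\Big)\ge\sigma.$$
Initially $\mu=\mu^0=\sigma/\max_ju(\sigma\boldsymbol\chi_j)$. The denominator is positive unless $u\equiv0$, by (1) and diminishing returns.

If $\mu u(\mathbf x)\ge b$, the agent is idle. Otherwise, she buys a profitable lot if there is one, and raises $\mu$ if there is none.

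**Lemma 5.1.** *The total paid for the agent's pieces is always at most $\mu u(\mathbf x)$. Consequently, (B2) and (B3) hold.*

*Proof.* Order the current pieces by time of purchase. Consider a piece that is a $\theta$ fraction of a lot $\mathbf y$. Let $\mathbf x'$ be the agent's bundle and $\mu'\le\mu$ her multiplier just before she bought that lot.

The current pieces that precede this one sum to at most $\mathbf x'$. By diminishing returns and concavity along a coordinate, its marginal utility given those pieces is at least
$$u(\mathbf x'+\theta\mathbf y)-u(\mathbf x')\ge\theta\big(u(\mathbf x'+\mathbf y)-u(\mathbf x')\big)\ge\theta\sigma/\mu.$$
The amount paid for the piece is $\theta\sigma$. Summing over the pieces proves the first claim.

The total paid increases only at the agent's own purchases. Just before one, it is at most $\mu u(\mathbf x)<b$. It is therefore always at most $b+\sigma\le(1-4\delta)w$, which gives (B2). Each complete lot costs exactly $\sigma$, which gives (B3). ∎

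**Lemma 5.2.** *At all times and for every bundle $\mathbf z$,*
$$\frac{\mu}{1+\delta}\,u(\mathbf z)\le b+\delta w+\langle\mathbf p,\mathbf z\rangle.$$

*Proof.* The right side never decreases. It suffices to check the claim initially and immediately after each raise.

At the start and just before a raise, $\mu u(\mathbf x)<b$, and every lot has marginal utility at most $\sigma/\mu$. The quantity $z_j$ is covered by at most $1+p_jz_j/\sigma$ lots. By (1) and diminishing returns,
$$\mu u(\mathbf z)\le\mu u(\mathbf x)+\sum_j\Big(1+\frac{p_jz_j}\sigma\Big)\sigma\le b+m\sigma+\langle\mathbf p,\mathbf z\rangle.$$
Since $m\sigma\le\delta w$, the claim holds initially and after the raise. ∎

*Proof of the upper bound in Theorem 1.2.* Lemma 3.2 bounds the number of purchases. To bound the raises, let $j$ attain the maximum in the definition of $\mu^0$. Just before a raise,
$$\frac{\mu\,\sigma}{\mu^0p_j}=\frac{\mu\,u(\sigma\boldsymbol\chi_j)}{p_j}\le\mu\,u\big(\tfrac\sigma{p_j}\boldsymbol\chi_j\big)\le\mu\,u\big(\mathbf x+\tfrac\sigma{p_j}\boldsymbol\chi_j\big)<b+\sigma\le w.$$
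Hence $\mu/\mu^0\le Pw/\sigma\le P^2K/\delta$. Taking $K=m$, each agent makes $O(\delta^{-1}\log(m/\delta))$ raises.

At termination, $\mu u(\mathbf x)\ge b$. Applying Lemma 5.2 to an optimal affordable bundle gives
$$V(\mathbf p,w)\le(1+\delta)\,\frac{b+\delta w+w}{b}\,u(\mathbf x)\le(2+16\delta)\,u(\mathbf x).$$
Choose $\delta\le\varepsilon/16$ and apply Lemma 2.4. ∎

Each agent's guarantee depends only on her own rule. In a market with both kinds of agents, those with LF utilities still get the factor $4/3+\varepsilon$.

### 5.2 The lower bound

Suppose each good is a subset of a finite universe, and let $f(S)$ be the fraction of the universe covered by the goods in $S$. We use the hardness result established by the reduction of Khot, Lipton, Markakis, and Mehta (2008). For every $\eta>0$, given $f$ and $n$, it is NP-hard to distinguish between two cases:

- **Yes:** some partition $S_1,\dots,S_n$ of the goods has $f(S_i)=1$ for all $i$.
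- **No:** every partition has $\frac1n\sum_if(S_i)\le1-1/\mathrm e+\eta$.

*Proof of the lower bound in Theorem 1.2.* Let $u(\mathbf x)$ be the expectation of $f(R)$, where $R$ contains each good $j$ independently with probability $\min\{1,x_j\}$. This function is DR-submodular. It can be evaluated exactly by computing the coverage probability of each element. Give all $n$ agents the utility $u$ and the endowment $\mathbf 1/n$.

In the Yes case, at any prices, some part $S_r$ costs at most $|\mathbf p|/n$. Every agent can afford it, so an $\alpha$-approximate CE gives every agent utility at least $1/\alpha$.

In the No case, take any feasible allocation. Assign each good $j$ independently to agent $i$ with probability $x_{ij}$. This shows that $\frac1n\sum_iu(\mathbf x_i)\le1-1/\mathrm e+\eta$.

For $\alpha<\mathrm e/(\mathrm e-1)$ and small enough $\eta$, the average utility distinguishes the two cases. ∎

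## 6 General concave utilities

With complements, losing a small part of a bundle can destroy its whole value. We therefore use no evictions. Instead, we oversell each good by a logarithmic factor and scale down at the end. Let
$$L=\lceil\log_2(3m)\rceil+2,\qquad\Lambda=7L,\qquad T=56m.$$

As before, $Q_j$ is the total quantity bought, but now $p_j=2^{\lfloor Q_j\rfloor}$. A lot of agent $i$ is a bundle $\mathbf y=\mathbf z/T$, where $\mathbf z$ is an optimal bundle at the current prices and income. Its *face value* is $\beta=w_i/T$, fixed at the time of purchase. The lot is *live* as long as $\langle\mathbf p,\mathbf y\rangle\le\Lambda\beta$ at the current prices, and *dead* afterwards.

While some agent $i$ has live lots of total face value below $w_i/8$, she buys another lot. Her live face value is thus always at most $w_i/8+w_i/T\le w_i/7$. At the end, let $\mathbf x_i$ be the sum of her live lots divided by $\Lambda$.

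**Lemma 6.1.** *At all times, $|\mathbf p|\le3m$ and $Q_j\le L$ for every good $j$.*

*Proof.* We use induction over the purchases. Before a purchase, $w_i\le|\mathbf p|\le3m$, so the lot contains at most one unit of each good. Also $Q_j<\log_2(3m)+1$. Hence $Q_j\le L$ after the purchase.

No lot so far contains more than one unit of any good. The quantity of good $j$ at position $q$ in the purchase sequence was thus sold at a price of at least $2^{\lfloor q\rfloor-1}$. The total paid for good $j$ is at least $(p_j-1)/2$. A lot costs at most its face value when it is bought. If $F$ is the total face value of all lots, then $|\mathbf p|\le m+2F$.

The live lots contribute at most $|\mathbf p|/7$ to $F$. A dead lot has $\beta<\langle\mathbf p,\mathbf y\rangle/\Lambda$, so the dead lots contribute at most $\sum_jp_jQ_j/\Lambda\le|\mathbf p|/7$. Therefore $|\mathbf p|\le m+\frac47|\mathbf p|$, which gives $|\mathbf p|\le3m$. ∎

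**Lemma 6.2.** *An agent never has more than $TL$ live lots.*

*Proof.* Her income lies in $[|\mathbf e_i|,\,3m|\mathbf e_i|]$. Group her live lots by the interval $[2^r|\mathbf e_i|,\,2^{r+1}|\mathbf e_i|)$ that contained her income at purchase. There are at most $L$ groups.

When the last lot of group $r$ was added, all lots of the group were live. Their total face value is therefore below $2^{r+1}|\mathbf e_i|/7$. Each has face value at least $2^r|\mathbf e_i|/T$, so the group has fewer than $T$ lots. ∎

*Proof of Theorem 1.3.* By Lemma 6.1, the prices change at most $mL$ times. New lots are live, and no lot dies while the prices are constant. Lemma 6.2 then bounds the number of purchases by $O(nmTL^2)$.

At termination, $\sum_ix_{ij}\le Q_j/\Lambda\le1$ for every good $j$. By the definition of live lots, $\langle\mathbf p,\mathbf x_i\rangle\le w_i/7$.

Let the live lots of agent $i$ be $\mathbf z^r/T$, bought at prices $\mathbf p^r\le\mathbf p$ and incomes $w^r\le w_i$. Concavity and $u_i(\mathbf 0)=0$ give
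$$u_i(\mathbf z^r)=V_i(\mathbf p^r,w^r)\ge V_i(\mathbf p,w^r)\ge\frac{w^r}{w_i}V_i(\mathbf p,w_i).$$
We have $\mathbf x_i=\sum_r\mathbf z^r/(T\Lambda)$, and the coefficients sum to at most 1 by Lemma 6.2. Using concavity again,
$$u_i(\mathbf x_i)\ge\frac1{T\Lambda}\sum_ru_i(\mathbf z^r)\ge\frac{\sum_rw^r/T}{\Lambda w_i}\,V_i(\mathbf p,w_i)\ge\frac{V_i(\mathbf p,w_i)}{8\Lambda}.$$
Lemma 2.4 yields a $56L$-approximate CE. ∎

If the demand queries return affordable bundles that are only $c$-approximately optimal, the same proof gives the factor $56cL$.

## 7 Discussion

We have shown that exchange markets admit constant-factor approximate equilibria in polynomial time whenever the utilities have diminishing returns. The approach needs only a demand rule that is affordable, approximately optimal, and compatible with rising prices. Gale demand provides such a rule, and for Leontief-free utilities a trimmed version of it improves the factor to $4/3$.

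The main remaining question is whether a constant is achievable for all concave utilities. We do not know this even for Leontief utilities. For DR-submodular utilities, the best factor lies between $\mathrm e/(\mathrm e-1)$ and $2$ unless P = NP. For SPLC utilities, Example B.2 shows that going below $5/4$ requires more than a better substitutes rule. It would also be interesting to extend the factor $4/3$ to all generalized network utilities, and to allow production.

## A Classes with diminishing returns

A *generalized network utility* (Garg et al., 2025a) is given by a digraph with a sink $t$, capacities $h_e$, and gain factors $\gamma_e>0$. The goods are nodes other than $t$. The value $u(\mathbf x)$ is the maximum net flow into $t$ when the net outflow is at most $x_j$ at each good $j$ and at most 0 at every other non-sink node. It is assumed to be finite, with $u(\mathbf 0)=0$. Garg, Tao, and Végh remark that these functions are submodular, and we include a proof.

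**Proposition A.1.** *Separable concave utilities, generalized network utilities, and matching utilities are DR-submodular.*

*Proof.* The separable case is immediate. For the other two classes, linear programming duality gives, respectively,
$$u(\mathbf x)=\min_{\boldsymbol\phi\ge\mathbf 0,\ \phi_t=1}\ \sum_j\phi_jx_j+\sum_{e=(v,v')}h_e(\gamma_e\phi_{v'}-\phi_v)_+,$$
$$u(\mathbf x)=\min_{\lambda\ge0}\ \lambda+\sum_j(v_j-\lambda)_+x_j,$$
with the convention $\infty\cdot0=0$. Both functions are concave and piecewise linear.

Take dual optima for two bundles $\mathbf x$ and $\mathbf x'$. In the network case, use $\boldsymbol\phi\wedge\boldsymbol\phi'$ for $\mathbf x\vee\mathbf x'$, and $\boldsymbol\phi\vee\boldsymbol\phi'$ for $\mathbf x\wedge\mathbf x'$. The sum of the supply terms does not increase, by the rearrangement inequality. Neither does the sum of the arc terms, since a convex function of $\gamma_e\phi_{v'}-\phi_v$ is submodular in $\boldsymbol\phi$.

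In the matching case, use $\max\{\lambda,\lambda'\}$ for $\mathbf x\vee\mathbf x'$ and $\min\{\lambda,\lambda'\}$ for $\mathbf x\wedge\mathbf x'$, and apply rearrangement again. In both cases,
$$u(\mathbf x\vee\mathbf x')+u(\mathbf x\wedge\mathbf x')\le u(\mathbf x)+u(\mathbf x').$$

Now let $\mathbf x\le\mathbf y$, and consider the marginal utility of a fixed amount of good $j$. Raising coordinate $j$ from $x_j$ to $y_j$ does not increase it, by concavity. Raising the other coordinates does not increase it, by submodularity. ∎

## B Examples

**Example B.1** (The factor $m$). Let $\mathbf p=\mathbf 1$ and $\mathbf x_i=(|\mathbf e_i|/m)\mathbf 1$. These bundles are affordable and clear the market. Every bundle that agent $i$ can afford is at most $m\mathbf x_i$ in each coordinate. For concave utilities, this is an $m$-approximate CE.

**Example B.2** (A limit of substitutes rules). Let $u(\mathbf x)=\min\{x_1,1\}+x_2/2$, with income 1 and $p_2=1$. Consider any rule that selects an affordable bundle and does not decrease $x_2$ when $p_1$ increases.

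Suppose the rule selects $x_2=s$ at $p_1=\eta$, for a small $\eta>0$. Its utility is at most $1+s/2$, whereas the optimum is $(3-\eta)/2$. At $p_1=1$, the rule selects $x_2\ge s$. Its utility is then at most $1-s/2$, whereas the optimum is 1. As $\eta\to0$, the guaranteed fraction of the optimum is at most
$$\max_{s\in[0,1]}\ \min\Big\{\frac{2+s}3,\ 1-\frac s2\Big\}=\frac45.$$
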